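# A short proof of the capacity estimates for uniformly perfect sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rainio, Sugawa and Vuorinen proved lower bounds for the conformal capacity of condensers with uniformly perfect plates, and deduced two characterizations of uniformly perfect boundaries. We prove these results using only a pigeonhole choice, integration along line segments and Hölder's inequality. The constants are explicit and have the optimal order in the uniform perfectness parameter.

## 1. Results and background

Let $n\ge2$. We write $B(a,r)$ for an open ball in $\mathbb R^n$, $d(E)$ for diameter and $d(E,F)$ for distance. The unit ball has volume $\Omega$, and the unit sphere has area $\omega=n\Omega$.

Let $0<c<1$. A closed set $E\subset\mathbb R^n$ with at least two points is *$c$-uniformly perfect* if

$$
E\cap\{z: cr<|z-a|<r\}\neq\emptyset\qquad\text{for all }a\in E,\quad 0<r<d(E)/2. \tag{1}
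$$

The property persists when $c$ decreases, so any two uniformly perfect sets have a common parameter. Nondegenerate continua satisfy (1) for every $c$.

A domain $G\subsetneq\mathbb R^n$ has *$c$-uniformly perfect boundary* if its Euclidean boundary $\partial G$ is $c$-uniformly perfect and is unbounded whenever $G$ is. The last clause says that $\infty$ is not an isolated boundary point. It is implicit in [RSV], where boundaries are taken in $\mathbb R^n\cup\{\infty\}$. For such a domain, $d(\partial G)=d(G)$.

For a compact set $E\subset G$, the conformal capacity is

$$
\operatorname{cap}(G,E)=\inf\int|\nabla u|^n ,
$$

where $u$ ranges over continuous $W^{1,n}$ functions with compact support in $G$ and $u\ge1$ on $E$. By mollification, it suffices to consider $u\in C^1$.

**Theorem A.** *If $E$ is $c$-uniformly perfect, $a\in E$ and $0<r<d(E)$, then*

$$
\operatorname{cap}\bigl(B(a,2r),\,E\cap\overline B(a,r)\bigr)\ \ge\ \frac{\omega}{(2n)^n}\Bigl(\log\frac{36}{c}\Bigr)^{1-n}.
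$$

**Theorem B.** *Let $E$ and $F$ be disjoint $c$-uniformly perfect sets, with $E$ compact. If $u\in C^1(\mathbb R^n)$, $u\ge1$ on $E$ and $u\le0$ on $F$, then*

$$
\int|\nabla u|^n\ \ge\ s\log\Bigl(1+\frac{\min\{d(E),d(F)\}}{d(E,F)}\Bigr),
\qquad s=\omega\Bigl(2n^2\,4^{n+1}\log\frac{192}{c}\Bigr)^{-n}.
$$

*In particular, if $E\subset G$ and $G$ has $c$-uniformly perfect boundary, the choice $F=\partial G$ gives*

$$
\operatorname{cap}(G,E)\ \ge\ s\log\Bigl(1+\frac{d(E)}{d(E,\partial G)}\Bigr).
$$

**Corollary C.** *Let $G\subsetneq\mathbb R^n$ be a domain and let $0<\alpha<1$. Fix a Whitney decomposition of $G$ into closed cubes $Q$ with $d(Q)\le d(Q,\partial G)\le4d(Q)$. The following are equivalent:*

1. *$G$ has uniformly perfect boundary;*
2. *$\inf_{z\in G}\operatorname{cap}\bigl(G,\overline B(z,\alpha\, d(z,\partial G))\bigr)>0$;*
3. *$\inf_Q\operatorname{cap}(G,Q)>0$.*

These statements cover the four main theorems of [RSV], whose arXiv numbering and formulas we follow. Theorem B contains their Theorem 1.5, and Corollary C is their Theorems 1.3 and 1.4. (They write the capacity in condition 3 as $\operatorname{cap}(\mathbb R^n\setminus Q,\partial G)$, interchanging the two plates.)

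Theorem A is their Theorem 1.2, with a better constant than their proof gives in every dimension. Their *printed* constant omits a factor $\Omega$. Theorem A implies the printed inequality for $n\le12$, where the omission is harmless. For large $n$ the printed inequality is false. Section 5.2 proves these assertions.

### Earlier proofs

Pommerenke [P] characterized planar uniformly perfect sets by logarithmic capacity. Kalmykov and Kovalev [KK, Lemma 2.4] recently gave a short proof of his estimate by computing the energy of a Cantor measure. Their argument works in $\mathbb R^n$, but for $n\ge3$ it concerns a different capacity from ours.

Theorem A with an unspecified constant is due to Järvi and Vuorinen [JV]. The proofs known to me in general dimension first bound a Hausdorff content from below, and then use a theorem comparing content with capacity.

- In [RSV], the first step is Sugawa's Cantor set estimate [S]. The second is Martio's theorem [M], which rests on the Besicovitch covering lemma, a Cartan-type lemma and a Riesz potential estimate.
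- Korte and Shanmugalingam [KS] do the first step by merging the balls of a cover. For the second they quote [HK, Theorem 5.9].

Theorem B is classical for two continua [V, Lemma 7.38]. The case of a continuum and a uniformly perfect boundary is treated in [SVZ]. The general proof in [RSV] uses their Theorem 1.2, the equality of capacity and modulus, a comparison principle for moduli, the Teichmüller ring estimate and a quasiconformal stretching. Their Whitney cube theorem also uses a Harnack inequality.

### What is new

Finding two disjoint smaller balls centred on $E$ inside each ball centred on $E$ is the standard Cantor construction [P, S]. The new step is to let the test function choose one of the two: *we always enter the ball with less energy*. This leads to a single point of $E$, and the rays from that point already prove Theorem A. No Hausdorff content, measure on $E$ or covering theorem is needed.

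For Theorem B we join two such points by the usual averaging over segments, as in [GT, Lemma 7.16], and sum over disjoint annuli, as in [RSV]. No modulus estimates or symmetrization are needed. None of the results cited above is used in the proofs.

The method also gives the optimal orders as $c\to0$, namely $(\log\frac1c)^{1-n}$ in Theorem A and $(\log\frac1c)^{-n}$ in Theorem B. The bound in [RSV, Theorem 1.2] has order $(\log\frac1c)^{-n}$, and their Theorem 1.5 does not specify $s$.

## 2. The halving lemma and Theorem A

For a Borel function $g\ge0$, let $I_Rg(x)$ be the average of its integrals over the segments of length $R$ starting at $x$:

$$
I_Rg(x)=\frac1\omega\int_{S^{n-1}}\int_0^R g(x+t\theta)\,dt\,d\theta
=\frac1\omega\int_{B(x,R)}\frac{g(z)}{|z-x|^{n-1}}\,dz .
$$

**Lemma 1.** *Let $E$ be $c$-uniformly perfect, $a\in E$, $0<r<d(E)$ and $R\ge r$. For every Borel function $g\ge0$ in $L^n(\mathbb R^n)$, there is a point $x\in E\cap B(a,r)$ such that*

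$$
I_Rg(x)\le 2n\,\omega^{-1/n}L^{1-1/n}\,\|g\|_n,\qquad L=\log\frac{12R}{cr}.
$$

*Proof.* Put $r_k=(c/4)^kr$ and $a_0=a$. Given $a_k\in E$, use (1) to choose $b\in E$ with

$$
2r_{k+1}=cr_k/2<|b-a_k|<r_k/2 .
$$

The balls $B(a_k,r_{k+1})$ and $B(b,r_{k+1})$ are disjoint and lie in $B(a_k,r_k)$. One of them therefore carries at most half of $\int_{B(a_k,r_k)}g^n$. Let $a_{k+1}$ be its centre.

The points $a_k$ converge to some $x\in E$, and $|x-a_k|\le\sum_{j\ge k}r_j/2\le 2r_k/3$. Thus $x\in B(a,r)$ and $B(x,r_k/3)\subset B(a_k,r_k)$. Setting $t_0=R$ and $t_k=r_k/3$ for $k\ge1$, we obtain

$$
\int_{B(x,t_k)}g^n\le2^{-k}\|g\|_n^n\qquad(k\ge0).
$$

The integral of $|z-x|^{-n}$ over the shell $t_{k+1}\le|z-x|<t_k$ is $\omega\log(t_k/t_{k+1})\le\omega L$. Hölder's inequality on each shell gives

$$
I_Rg(x)\le\frac1\omega\,(\omega L)^{1-1/n}\,\|g\|_n\sum_{k\ge0}2^{-k/n}.
$$

Grouping the terms in blocks of $n$ shows that the sum is at most $2n$. ∎

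**Proof of Theorem A.** Let $u\in C^1$ be a test function for the condenser. Apply Lemma 1 with $g=|\nabla u|$ and $R=3r$. At the resulting point, $u(x)\ge1$, while $u(x+3r\theta)=0$ for every unit vector $\theta$. Hence

$$
1\le I_{3r}g(x)\le 2n\,\omega^{-1/n}\Bigl(\log\frac{36}c\Bigr)^{1-1/n}\|\nabla u\|_n .
$$

Raise this to the power $n$. ∎

## 3. Proof of Theorem B

We first compare the values of $u$ at two points, using its gradient only in an annulus.

**Lemma 2.** *Let $u\in C^1(\mathbb R^n)$, let $0<r\le R$, and suppose that $|x|,|y|\in[r,R]$. Put $A=\{z:r/3\le|z|<3R\}$ and $g=|\nabla u|\,\mathbf 1_A$. Then*

$$
|u(x)-u(y)|\le4^n\bigl(I_{4R}g(x)+I_{4R}g(y)\bigr).
$$

*Proof.* Choose a unit vector $e$ with $e\cdot x\ge0$ and $e\cdot y\ge0$. For example, take $e\perp x$ and change its sign if necessary. Let $B=B(2Re,R)$.

For $z\in B$, the segment $[x,z]$ lies in $A$. Indeed, it lies in $B(0,3R)$ by convexity. For $0\le\tau\le1$, the point $p=(1-\tau)x+2\tau Re$ satisfies

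$$
|p|\ge\max\{(1-\tau)r,\,2\tau R\}\ge 2r/3,
$$

because $e\cdot x\ge0$. The point $(1-\tau)x+\tau z$ is within $\tau R\le|p|/2$ of $p$, so its norm is at least $r/3$.

Since $B\subset B(x,4R)$, it follows that for $z\in B$,

$$
|u(x)-u(z)|\le h(z):=\int_0^{4R}g\Bigl(x+t\frac{z-x}{|z-x|}\Bigr)dt .
$$

The function $h$ depends only on the direction of $z-x$, so its mean over $B(x,4R)$ is $I_{4R}g(x)$. Its mean over $B$ is at most $4^n$ times as large. Thus $|u(x)-u_B|\le4^nI_{4R}g(x)$, where $u_B$ is the mean of $u$ over $B$. The same holds for $y$. ∎

Now let $E,F,u$ be as in Theorem B. The assertion is invariant under similarities, so assume that $d(E,F)=1$. Choose $a_0\in E$ and $b_0\in F$ with $|a_0-b_0|=1$, and put

$$
t=\min\{d(E),d(F)\},\qquad\lambda=192/c,\qquad\ell=\log\lambda,\qquad\gamma=\omega\,(4^{n+1}n)^{-n}.
$$

We must show that $\int|\nabla u|^n\ge\gamma(2n\ell)^{-n}\log(1+t)$.

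**One annulus.** For any choice of origin, suppose that $a\in E$, $b\in F$, $0<r<t$ and $|a|,|b|\in[2r,R-r]$. Take $g$ as in Lemma 2. Apply Lemma 1, with $4R$ in place of $R$, to obtain $x\in E\cap B(a,r)$ and $y\in F\cap B(b,r)$. Then $|x|,|y|\in[r,R]$, so Lemma 2 gives

$$
1\le u(x)-u(y)\le4^{n+1}n\,\omega^{-1/n}\Bigl(\log\frac{48R}{cr}\Bigr)^{1-1/n}\|g\|_n .
$$

Therefore

$$
\int_{r/3\le|z|<3R}|\nabla u|^n\ \ge\ \gamma\Bigl(\log\frac{48R}{cr}\Bigr)^{1-n}. \tag{2}
$$

**Case $t\ge\lambda$.** Put the origin at $a_0$, and choose the integer $N\ge1$ with $\lambda^N\le t<\lambda^{N+1}$. For $j=1,\dots,N$, let $\rho=\lambda^j/4$. Then $\rho<t/2$ and $c\rho\ge48$.

By (1), there are $a\in E$ and $b\in F$ with $|a|,|b-b_0|\in(c\rho,\rho)$. Since $|b_0|=1$, both $|a|$ and $|b|$ lie in $(c\rho/2,3\rho/2)$. So (2) applies with $r=c\rho/4$ and $R=2\rho$, and gives

$$
\int_{4\lambda^{j-1}\le|z|<\frac32\lambda^j}|\nabla u|^n\ge\gamma\Bigl(\log\frac{384}{c^2}\Bigr)^{1-n}\ge\gamma(2\ell)^{1-n}.
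$$

These $N$ annuli are disjoint, and $\log(1+t)\le(N+2)\ell\le3N\ell$. Hence

$$
\int|\nabla u|^n\ge N\gamma(2\ell)^{1-n}\ge\gamma(3\ell)^{-n}\log(1+t).
$$

**Case $t<\lambda$.** Put the origin at the midpoint of $a_0$ and $b_0$. Apply (2) with $a=a_0$, $b=b_0$, $R=1$ and $r=t/(4+4t)$. This gives

$$
\int|\nabla u|^n\ge\gamma(\ell+v)^{1-n},\qquad v=\log(1+1/t).
$$

Since $\ell\ge1$ and $1+v/n\le \exp(v/n)$,

$$
(\ell+v)^{n-1}\le(n\ell)^{n-1}(1+v/n)^{n-1}\le(n\ell)^{n-1}(1+1/t).
$$

Also $(1+1/t)\log(1+t)\le\log(1+t)+1\le2\ell$. Hence

$$
\int|\nabla u|^n\ge\gamma(n\ell)^{1-n}\,\frac{\log(1+t)}{2\ell}.
$$

In both cases the bound is at least $\gamma(2n\ell)^{-n}\log(1+t)$. ∎

## 4. Proof of Corollary C

We use one standard computation. A function that passes from $0$ to $1$ linearly in $\log|z-a|$ across the shell $\rho<|z-a|<T\rho$ has energy

$$
\int_{\text{shell}}|\nabla u|^n=\omega(\log T)^{1-n}. \tag{3}
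$$

When using it as a test function, we may shrink the shell slightly to obtain compact support and then pass to the limit.

Suppose condition 1 holds. Closed balls and cubes are continua. The ratio $d(E)/d(E,\partial G)$ equals $2\alpha/(1-\alpha)$ for the balls in condition 2, and is at least $1/4$ for Whitney cubes. So Theorem B gives conditions 2 and 3.

Suppose condition 1 fails, and let $M$ be large. There are $a\in\partial G$ and $0<r<d(G)/2$ such that

$$
A=\{z:r/M^2<|z-a|<r\}
$$

misses $\partial G$. Indeed, if $G$ is unbounded and $\partial G$ is bounded, any large $r$ works. Otherwise this is the failure of (1) for $c=M^{-2}$.

The connected set $G$ has points arbitrarily near $a$ and a point farther than $r$ from $a$, so it meets $A$. Since $A$ is connected and misses $\partial G$, we have $A\subset G$. After a similarity, $a=0$ and $A=\{1/M<|z|<M\}$.

Fix $z_0$ with $|z_0|=1$. Since $d(z_0,\partial G)\le1$, the ball in condition 2 centred at $z_0$ lies in $\{1-\alpha\le|z|\le2\}$. If $Q$ is a Whitney cube containing $z_0$, then every $z\in Q$ satisfies

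$$
|z-z_0|\le d(Q)\le d(Q,\partial G)\le\min\{1,|z|\},
$$

so $1/2\le|z|\le2$. Thus both the ball and the cube lie in $\{1/m\le|z|\le m\}$, where $m=2/(1-\alpha)$. By (3), their capacities in $G$ are at most $2\omega(\log(M/m))^{1-n}$. Letting $M\to\infty$ shows that conditions 2 and 3 fail. ∎

## 5. Complements

The proofs above do not depend on this section.

### 5.1. Both orders in $c$ are optimal

Let $c<1/16$, let $e_1$ be a unit vector, and put

$$
K=\Bigl\{\sum_{j\ge0}\varepsilon_j(2c)^je_1:\ \varepsilon_j\in\{0,1\}\Bigr\}\subset\overline B(0,4c)\cup\overline B(e_1,4c).
$$

Then $1\le d(K)<2$. Changing the digit $\varepsilon_j$ moves a point by exactly $(2c)^j$. For every $0<r<1$, some $(2c)^j$ lies in $[2cr,r)$. So $K$ is $c$-uniformly perfect. By (3),

$$
\operatorname{cap}\bigl(B(0,1),K\cap\overline B(0,\tfrac12)\bigr)\le\omega\Bigl(\log\frac1{4c}\Bigr)^{1-n},
$$

which matches the order in Theorem A.

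Next let $G$ be the open $\sqrt c$-neighbourhood of the segment $[0,e_1]$. Its boundary is a continuum, and $d(K)/d(K,\partial G)\ge c^{-1/2}$. Using (3) around both $0$ and $e_1$ gives

$$
\operatorname{cap}(G,K)\le2\omega\Bigl(\log\frac1{4\sqrt c}\Bigr)^{1-n}.
$$

So any constant $s$ valid in Theorem B is $O\bigl((\log\frac1c)^{-n}\bigr)$ as $c\to0$.

### 5.2. The constant in [RSV, Theorem 1.2]

Put $\beta=\log2/\log(3/c)<1$. The printed lower bound is $P=1/(2\cdot3^nM_1)$, where

$$
M_1=\max\Bigl\{2^{\beta+n}\Bigl(\frac{n-1}\beta\Bigr)^nN_n^*,\ \frac{(2/n)^n}{\Omega}\Bigr\}
$$

and $N_n^*\ge1$ is the overlap constant in the Besicovitch covering lemma. The first entry exceeds $1$. The second is at most $1$, since the unit ball contains a cube of side $2/\sqrt n$. Hence

$$
P=\frac{\beta^n}{2^{1+\beta}\,6^n(n-1)^nN_n^*}.
$$

In the proof of [RSV, Theorem 5.7], the factor $(n\Omega)^{-1}(\Omega/\omega)^{n-1}$ in the constant $d_n$ is simplified to $n^{-n}$. Its value is $n^{-n}/\Omega$. The bound given by that proof is therefore $\Omega P$.

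*Theorem A improves this bound in every dimension.* We have $\log(36/c)\le4\log(3/c)\le3/\beta$ and $n^{n-1}\le3(n-1)^n$. Thus

$$
\frac{\omega}{(2n)^n}\Bigl(\log\frac{36}c\Bigr)^{1-n}
\ge\frac{3\,\Omega\,\beta^{n-1}}{6^nn^{n-1}}
\ge\frac{\Omega\,\beta^{n-1}}{6^n(n-1)^n}
\ge\frac2\beta\,\Omega P .
$$

For $n\le12$ we have $\Omega>1$, so the printed bound $P$ follows as well.

*The printed bound fails for large $n$.* Take $E=[0,3e_1]$, $c=1/2$, $a=0$ and $r=1$. With $J=[0,e_1]$, the function

$$
u(z)=\max\bigl\{0,\ 1-(2\,d(z,J))^{2/n}\bigr\}
$$

is a test function for $(B(0,2),J)$. Integrating over the cylinder around $J$ and the two half-balls at its ends gives

$$
\operatorname{cap}(B(0,2),J)\le(2/n)^n\,(2\omega'+\omega/2),
$$

where $\omega'$ is the area of the unit sphere in $\mathbb R^{n-1}$. By Stirling's formula, $n\operatorname{cap}(B(0,2),J)^{1/n}\to0$ as $n\to\infty$. On the other hand, $N_n^*$ grows at most exponentially (see, for example, [RSV, Lemma 5.3]), so $nP^{1/n}$ stays bounded away from $0$.

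### 5.3. Hausdorff content

The same halving also recovers Sugawa's estimate in the form of [RSV, Lemma 1.1]. Let $E$ be $c$-uniformly perfect, $a\in E$ and $0<r<d(E)/2$. Then every countable cover of $E\cap\overline B(a,r)$ by balls $B(z_i,s_i)$ satisfies

$$
S:=\sum_i s_i^\beta\ge\frac{r^\beta}{2\cdot3^n}.
$$

In particular, $\dim_HE\ge\beta$.

To prove this, assume that $S<\infty$ and that all $s_i\le r$, since otherwise there is nothing to show. Let $\mu$ be the measure that spreads mass $s_i^\beta$ uniformly over $B(z_i,3s_i)$ for each $i$.

Run the halving for $\mu$ with $r_k=(c/3)^kr$, choosing $b$ with $2r_{k+1}<|b-a_k|<2r_k/3$. This gives nested closed balls $B_k=\overline B(a_k,r_k)$ with $\mu(B_k)\le2^{-k}S$ and a common point $x\in E\cap\overline B(a,r)$.

Choose $i$ with $x\in B(z_i,s_i)$, and $k$ with $r_{k+1}<s_i\le r_k$. Inside $B_k$ there is a closed ball of radius $s_i$ containing $x$, and this ball lies in $B(z_i,3s_i)$. Therefore

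$$
2^{-k}S\ge\mu(B_k)\ge3^{-n}s_i^\beta>3^{-n}2^{-k-1}r^\beta,
$$

as required.
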